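\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
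\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Reflection symmetry is the only obstruction\\ to the controllability of a quantum transistor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An electron confined in a planar transistor obeys a Schr\"odinger equation whose potential is harmonic and is driven by the gate voltage. M\'ehats, Privat and Sigalotti showed that this system is approximately controllable for generic shapes and gate profiles. We decide the question for every device. The system is approximately controllable if and only if the gate profile is nonzero and the device is not invariant under a reflection exchanging source and drain. For a nonzero profile, the propagators are strongly dense in the whole unitary group or, in the symmetric case, in the group of unitaries that preserve parity. The proof rests on a necessary and sufficient condition for the controllability of propagators of bilinear systems with discrete spectrum, which involves no non-resonance assumption.
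\end{abstract}

\section{Introduction and main results}

In a transistor of nanometric size, the electrons in the channel must be described by a wave function, and one acts on them mainly through the voltage of a single electrode, the gate. It is natural to ask which quantum states this scalar input can produce, and how the answer depends on the design of the device.

M\'ehats, Privat and Sigalotti \cite{MPS} studied this question for a Schr\"odinger equation on a curvilinear rectangle, with a harmonic potential controlled from the boundary. They proved approximate controllability for a residual set of shapes and gate profiles. For the rectangle $(0,\pi)\times(0,L)$ they proved it for a residual set of profiles, provided that $L^2\notin\pi^2\mathbb Q$. They left open the problem of deciding whether a given device is controllable. We solve that problem here.

Exact controllability in $L^2$ is impossible for such systems \cite{BMS}. The known criteria for approximate controllability with a discrete spectrum are sufficient conditions on spectral gaps and on matrix elements of the control operator \cite{BCCS,BCS,CMSB,Keyl,Ner}. They hold generically \cite{MS,PS}, but are hard to check on a domain whose spectrum is unknown. The method of \cite{BP,DN}, continued in \cite{Parada,Poz}, avoids the spectrum and gives controllability in small time. It has been applied with several unbounded controls, on manifolds without boundary. In our problem there is one bounded control and the boundary plays a decisive role.

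Our analysis goes through the system formed by two identical, non-interacting electrons. We first show that controllability is equivalent to the absence of unexpected symmetries of this doubled system. In finite dimension this criterion is due to Zeier and Schulte-Herbr\"uggen \cite{ZS}; see also \cite{ZZ}. Our extension to infinite dimension starts from the Lie algebra of bounded generators used by Keyl \cite{Keyl}, and borrows ideas from the theory of locally finite Lie algebras \cite{Neeb,Stumme}. We then compute the symmetries. Using the double commutator that also drives \cite{BP,DN}, we show that they are sums of partial compositions with Euclidean isometries, like the transplantations of isospectral geometry \cite{AK,BCDS}. The boundary conditions leave room for only one reflection.

\subsection{The model}

Let $L>0$ and $\Omega=(0,\pi)\times(0,L)$. The device occupies $D=Q(\Omega)$, where $Q$ is an orientation-preserving $\mathcal C^1$-diffeomorphism of $\R^2$. The images of the open left, right, lower and upper sides of $\Omega$ are the source $\Gamma_s$, the drain $\Gamma_d$, the bulk contact $\Gamma_b$ and the gate $\Gamma_g$. Thus $D$ is a Lipschitz domain, and $\partial D$ is $\mathcal C^1$ except at four corners, whose interior angles lie in $(0,\pi)$.

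The gate profile $\chi$ belongs to the space $\mathcal C^1_0(\Gamma_g)$ of real $\mathcal C^1$ functions on $\overline{\Gamma_g}$ that vanish at both ends. It determines the potential $V\in H^1(D)$ by
\begin{equation}\label{eq:V}
\Delta V=0 \text{ in } D,\qquad V=\chi \text{ on }\Gamma_g,\qquad V=0\text{ on }\Gamma_s\cup\Gamma_d,\qquad \partial_\nu V=0\text{ on }\Gamma_b .
\end{equation}
The wave function solves
\begin{equation}\label{eq:S}
i\partial_t\psi=-\Delta\psi+u(t)V\psi\ \text{ in } D,\qquad \psi=0\ \text{ on }\partial D.
\end{equation}
The control $u$ is the gate voltage. It is measurable, with values in $[0,\delta]$ for a fixed $\delta>0$. This is exactly the model of \cite{MPS}.

\subsection{Controllability by the gate voltage}

System \eqref{eq:S} is \emph{approximately controllable} if, from every unit vector of $L^2(D)$, the set of states reached with all controls and at all times is dense in the unit sphere. We write $\U(\cH)$ for the unitary group of a Hilbert space $\cH$, with the strong operator topology.

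\begin{definition}
Let $r_0$ be the reflection of the plane that exchanges the two ends of the gate. The device is \emph{symmetric} if $r_0(D)=D$ and $\chi\circ r_0=\chi$.
\end{definition}

If $r_0(D)=D$, then $r_0$ permutes the corners, so it preserves the gate and the bulk contact and exchanges source and drain. The condition $\chi\circ r_0=\chi$ is then equivalent to $V\circ r_0=V$. For a symmetric device, let $\cH_+$ and $\cH_-$ be the spaces of even and odd functions in $L^2(D)$.

\begin{theorem}\label{th:main}
Let $Q$ be arbitrary and $\chi\not\equiv0$. The closure in $\U(L^2(D))$ of the set of propagators of \eqref{eq:S} is
\begin{enumerate}
\item[(i)] the whole group $\U(L^2(D))$ if the device is not symmetric;
\item[(ii)] the group $\U(\cH_+)\times\U(\cH_-)$ if the device is symmetric.
\end{enumerate}
The closure is unchanged if one uses only piecewise constant controls with values in $\{0,\delta\}$. In particular, \eqref{eq:S} is approximately controllable if and only if $\chi\not\equiv0$ and the device is not symmetric.
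\end{theorem}

For a symmetric device with $\chi\not\equiv0$, a target can therefore be approached exactly when its even and odd parts have the same norms as those of the initial state. The next statement contains both main theorems of \cite{MPS}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] Let $Q=\Id$ and let $L>0$ be arbitrary. Then \eqref{eq:S} is approximately controllable if and only if $\chi(x_1,L)\neq\chi(\pi-x_1,L)$ for some $x_1$.
\item[(b)] For every $Q$, the profiles for which approximate controllability fails form a proper closed linear subspace of $\mathcal C^1_0(\Gamma_g)$. This subspace is $\{0\}$ unless $r_0(D)=D$.
\item[(c)] The approximately controllable devices form an open and dense set for the $\mathcal C^1$ topology on $(Q,\chi\circ Q)$.
\end{enumerate}
\end{corollary}

These results are proved in Section~\ref{s:proof}. Section~\ref{s:gen} treats partial gates and comments on the nonlinear model.

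\section{Proof of the main results}\label{s:proof}

\subsection{A controllability criterion for bilinear quantum systems}

Let $H$ be a self-adjoint operator on a Hilbert space $\cH$, bounded below and with compact resolvent. Let $B$ be bounded and self-adjoint. Let $G$ be the closure in $\U(\cH)$ of the set of finite products of the operators $e^{-itH}$ and $e^{-it(H+\delta B)}$, $t>0$.

On $\cH\otimes\cH$ we set $Y^{(2)}=Y\otimes1+1\otimes Y$, and $\sw$ denotes the exchange of the two factors. Let $\cN$ be the von Neumann algebra of bounded operators that commute with $B^{(2)}$ and with all $e^{itH^{(2)}}$.

\begin{theorem}\label{th:abs}
Let $\cH=\cH_1\oplus\dots\oplus\cH_m$, where the $\cH_a$ are orthogonal infinite-dimensional subspaces reducing $H$ and $B$, with projections $P_a$. Then $G=\U(\cH_1)\times\dots\times\U(\cH_m)$ if and only if $\cN$ is spanned by the operators $P_a\otimes P_b$ and $(P_a\otimes P_b)\sw$.
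\end{theorem}

\begin{remark}
Irreducibility of the pair $(H,B)$ itself does not imply approximate controllability, although this is asserted in \cite{AA}. Indeed, if $G=\U(\cH)$, then $(H^{(2)},B^{(2)})$ is irreducible on $\Lambda^2\cH$, but its propagators preserve the closed set of vectors $v\wedge w$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:abs}]
Necessity is Schur--Weyl duality and is not used below. An element of $\cN$ commutes with $U\otimes U$ for all $U\in G$. In an orthonormal basis adapted to the $\cH_a$, the diagonal unitaries force it to preserve each span of $e_i\otimes e_j$ and $e_j\otimes e_i$. Permutations and plane rotations within each $\cH_a$ then give the stated form. We now prove sufficiency.

\medskip\noindent\emph{Step 1: bounded generators.}
This step is as in \cite{Keyl}. The unitary groups generated by $H$ and $H+\delta B$ are strongly recurrent, since these operators have pure point spectrum. Hence $G$ is a group, and $e^{itB}\in G$ by Trotter's formula.

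Let $\fb$ be the set of bounded self-adjoint $Y$ such that $e^{itY}\in G$ for all $t\in\R$. By the product and commutator formulas, $\fb$ is a real vector space stable under $i[\cdot,\cdot]$. It is also stable under conjugation by $G$ and under strong limits of bounded sequences. So $\fL=\fb+i\fb$ is a complex Lie algebra. Its elements commute with the $P_a$.

\medskip\noindent\emph{Step 2: choice of a regular drift.}
Let $\ft$ be a maximal commutative subspace of the set of elements of $\fb$ that commute with $H$. It is closed in norm. The eigenspaces of $H$ are finite-dimensional, so $H$ and $\ft$ have a joint orthonormal eigenbasis $(e_n)$. Consider the continuous affine functions $\mu_n(K)=\langle(H+K)e_n,e_n\rangle$ on $\ft$. By Baire's theorem there is $K_0\in\ft$ at which none of the functions $\mu_i+\mu_j-\mu_k-\mu_l$ vanishes, except those that vanish identically.

Put $H'=H+K_0$. This operator is bounded below, has compact resolvent, and satisfies $e^{itH'}\in G$. From now on \emph{eigenvector} and \emph{energy} refer to $H'$, or to $H'^{(2)}$ on $\cH\otimes\cH$. Set
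\[
\fL_\omega=\{X\in\fL : e^{itH'}Xe^{-itH'}=e^{it\omega}X \text{ for all } t\}.
\]
By the choice of $K_0$, the operators $H$ and $K\in\ft$ are scalar on each eigenspace of $H'$, and $K^{(2)}$ is scalar on each eigenspace of $H'^{(2)}$. For the same reason there are real linear forms $\alpha_\omega$ on $\ft$ such that $[K,X]=\alpha_\omega(K)X$ for $X\in\fL_\omega$. Maximality of $\ft$ gives $\fL_0=\ft+i\ft$.

As $T\to\infty$, the means $\frac1T\int_0^Te^{-it\omega}e^{itH'}Be^{-itH'}dt$ and their adjoints converge strongly. The limit $B_\omega$ belongs to $\fL_\omega$, and $Bv=\sum_\omega B_\omega v$ for every eigenvector $v$.

\medskip\noindent\emph{Step 3: root spaces are lines.}
Call $\omega\ne0$ a \emph{root} if $\fL_\omega\neq0$. Let $\omega>0$ and $0\ne X\in\fL_\omega$. Put $h=[X,X^*]\in\ft$ and $\kappa=\alpha_\omega(h)$. Let $v$ be a unit eigenvector of least energy such that $Xv\ne0$. Then $X^*v=0$, since otherwise $X^*v$ would be such a vector with lower energy. Hence $hv=-\|Xv\|^2v$, and by induction
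\[
\|X^{n+1}v\|^2=(n+1)\bigl(\|Xv\|^2-n\kappa/2\bigr)\|X^nv\|^2 .
\]
Since $X$ is bounded, $\kappa>0$. Rescale $X$ so that $\kappa=2$, and write $X_\omega=X$, $X_{-\omega}=X^*$, $h_{\pm\omega}=\pm h$. For every root $\omega$, the triple $(X_\omega,X_{-\omega},h_\omega)$ spans a copy of $\mathfrak{sl}_2$.

The operator $\ad h_\omega$ is bounded, so each element of a space $\fL_{\omega'}$ generates a finite-dimensional module for this $\mathfrak{sl}_2$. Therefore, for every root $\omega'$,
\begin{equation}\label{eq:sl2}
n:=\alpha_{\omega'}(h_\omega)\in\mathbb Z,\qquad |n|\le2\|h_\omega\|,\qquad (\ad X_{-\omega})^n\text{ is injective on }\fL_{\omega'}\text{ if }n>0 .
\end{equation}
In particular $(\ad X_{-\omega})^2$ maps $\fL_\omega$ injectively into $[X_{-\omega},\fL_0]=\C X_{-\omega}$. Thus $\fL_\omega=\C X_\omega$.

\medskip\noindent\emph{Step 4: Casimir operators.}
Let $\fg$ be the Lie algebra generated by finitely many root vectors $X_{\pm\omega_j}$. We claim that $\dim\fg<\infty$. It is spanned by the generators and by brackets $[X_{\pm\omega_j},Y]$ with $Y$ in some $\fL_\omega$. By Step 3, $\fg_0=\fg\cap\fL_0$ is therefore spanned by the $h_{\omega_j}$. By \eqref{eq:sl2}, the forms $\alpha_\omega$ have only finitely many restrictions to $\fg_0$.

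Suppose that two distinct roots $\omega,\omega'$ of $\fg$ have the same restriction. Then $\alpha_{\omega'}(h_\omega)=2$, so $Y=[X_{-\omega},X_{\omega'}]$ is a nonzero root vector of $\fg$ commuting with $\fg_0$. But $[Y,Y^*]\in\fg_0$ does not commute with $Y$, by Step 3. This contradiction proves the claim.

Conjugations by $e^{itH'}$ and by $e^{iY}$, for $Y=Y^*\in\fg$, preserve $\fg$ and the operator norm. So they preserve a Euclidean scalar product on the self-adjoint part of $\fg$. Let $(Y_j)$ be an orthonormal basis and put $\Theta=\sum_jY_j\otimes Y_j$. This operator commutes with $\sw$, with $H'^{(2)}$, and with $Y^{(2)}$ for $Y\in\fg$. Invariance under $e^{itH'}$ gives
\begin{equation}\label{eq:cas}
\Theta=\Theta_0+\sum_{\omega>0,\ X_\omega\in\fg}c_\omega\,(X_\omega\otimes X_\omega^*+X_\omega^*\otimes X_\omega),\qquad \Theta_0\in\fg_0\otimes\fg_0,\quad c_\omega>0.
\end{equation}

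\medskip\noindent\emph{Step 5: lowest vectors.}
By the hypothesis on $\cN$, the pair $(H^{(2)},B^{(2)})$ is irreducible on each of the spaces $S^2\cH_a$, $\Lambda^2\cH_a$ and $\cH_a\otimes\cH_b$, $a\ne b$. Let $\cK$ be one of them, and let $\phi_\cK\in\cK$ be an eigenvector of least energy. Consider the span of the vectors
\begin{equation}\label{eq:gen}
X^{(2)}_{\omega_1}\cdots X^{(2)}_{\omega_n}\phi_\cK,\qquad n\ge0,\quad\omega_j>0.
\end{equation}
The commutation relations show that it is stable under $\ft$ and under all root vectors. By Step 2, its closure reduces $H^{(2)}$ and $B^{(2)}$, so it equals $\cK$. Thus every eigenspace in $\cK$ is spanned by vectors \eqref{eq:gen}, and the lowest one is $\C\phi_\cK$. The pair $(H,B)$ is irreducible on $\cH_a$, because $S^2\cH_a$ is irreducible. So the same conclusions hold in $\cH_a$, with $X_\omega$ in place of $X_\omega^{(2)}$.

Fix an energy $E$. Only finitely many roots occur in nonzero vectors \eqref{eq:gen} of energy at most $E$, since each is a difference of two eigenvalues of $H'$ not exceeding $E-\min\operatorname{spec}H'$. If $\fg$ contains the corresponding root vectors, then $\Theta$ is scalar on the part of $\cK$ of energy at most $E$. Indeed, $\Theta\phi_\cK\in\C\phi_\cK$, and $\Theta$ commutes with the operators in \eqref{eq:gen}.

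\medskip\noindent\emph{Step 6: rank-one generators.}
Let $\phi$ be a unit eigenvector of least energy in $\cH_a$, and let $\omega$ be a root with $X_\omega\phi\neq0$. Let $v$ be an eigenvector in some $\cH_b$, orthogonal to $X_\omega\phi$. By Step 5 we can choose $\fg\ni X_\omega$ so large that $\Theta(\phi\otimes v)$ is a combination of $\phi\otimes v$ and $v\otimes\phi$. Take the scalar product with $X_\omega\phi$ in the first factor. By \eqref{eq:cas} we obtain
\[
c_\omega\|X_\omega\phi\|^2X_\omega^*v=0.
\]
So $X_\omega^*$ vanishes on $(X_\omega\phi)^\perp$. Since also $X_\omega^*X_\omega\phi\in\C\phi$, we get $X_\omega=|X_\omega\phi\rangle\langle\phi|$.

For $\omega'>0$ we have $[X_{\omega'},|e\rangle\langle\phi|]=|X_{\omega'}e\rangle\langle\phi|$. By Step 5, $\fL$ therefore contains $|e\rangle\langle\phi|$ for every eigenvector $e\perp\phi$ in $\cH_a$. Take an orthonormal eigenbasis of $\cH_a$ starting with $\phi$, with matrix units $E_{jk}$, $j,k\geq0$. Adjoints and brackets show that $\fL$ contains $E_{jk}$ for $j\ne k$, and $E_{00}-E_{jj}$. Letting $j\to\infty$ gives $E_{00}$, hence all matrix units. By strong limits, $\fb$ contains every bounded self-adjoint operator on $\cH_a$, extended by zero. Thus $G\supset\U(\cH_a)$ for each $a$.
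\end{proof}

\subsection{Preliminary steps}

From now on $\chi\not\equiv0$, $H$ is the Dirichlet Laplacian $-\Delta$ on $D$, and $B$ is multiplication by $V$. We use only the following properties of $V$.
\begin{itemize}
\item[(V1)] $V\in H^1(D)\cap\mathcal C(\overline D)$ is harmonic, is not constant, and vanishes on $\overline{\Gamma_s}\cup\overline{\Gamma_d}$.
\item[(V2)] $\partial_\nu V=0$ weakly on $\Gamma_b$, and $V$ has no local extremum at a point of $D\cup\Gamma_b$.
\end{itemize}
Continuity follows from Gr\"oger's theorem \cite{Groger}: on a planar Lipschitz domain whose Dirichlet boundary consists of finitely many arcs, the solution of the mixed problem with Lipschitz data lies in $W^{1,p}$ for some $p>2$. For (V2), reflect $V\circ Q$ evenly across the lower side of $\Omega$. The result solves a uniformly elliptic equation in divergence form with bounded coefficients, so it obeys the strong maximum principle \cite[Theorem 8.19]{GT}.

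We identify $\R^2$ with $\C$ and write $V=\Re F$, with $F$ holomorphic in $D$.

\begin{lemma}\label{l:exc}
$V$ is not affine, and $F'$ is not of the form $c/(z-z_0)$. If $V$ is a quadratic polynomial, then in suitable Cartesian coordinates $V=a(x_1^2-x_2^2)+b$ with $ab\ne0$.
\end{lemma}

\begin{proof}
In each of the three cases $\nabla V$ is continuous on $\overline D$; in the second, $z_0\notin\overline D$ because $V\in H^1$. The Neumann condition thus holds pointwise. As $V$ vanishes at both ends of $\Gamma_b$, Rolle's theorem gives a zero $z_1\in\Gamma_b$ of $F'$. This excludes the first two cases.

In the third, we may assume $z_1=0$ and $F=az^2+b$ with $a,b$ real and $a\ne0$. The function $\Im F$ is constant on $\Gamma_b$, so $\Gamma_b$ lies in the coordinate axes. If $b=0$, then $V$ cannot vanish at the ends of $\Gamma_b$.
\end{proof}

The quadratic case does occur, when source and drain are arcs of a hyperbola.

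\medskip
Set $M=D\times D$ and $W(x,y)=V(x)+V(y)$. Then $H^{(2)}$ is the Dirichlet Laplacian on $M$, and $B^{(2)}$ is multiplication by $W$. In particular every $S\in\cN$ is bounded on $H^1_0(M)$.

Call a real measurable function on $M$ \emph{invariant} if all its bounded Borel functions commute with $\cN$. Call a differential operator $P$ with smooth coefficients \emph{invariant} if
\begin{equation}\label{eq:inv}
\langle SP\Psi,\Phi\rangle=\langle S\Psi,P^*\Phi\rangle\qquad\text{for all } S\in\cN,\ \Psi,\Phi\in \mathcal C_c^\infty(M).
\end{equation}
The two notions agree for smooth functions, because $\mathcal C_c^\infty(M)$ is a core for a locally bounded multiplication operator. Invariant differential operators form an algebra containing $\Delta$ and $W$. Since $[[\Delta,f],g]=2\nabla f\cdot\nabla g$,
\begin{equation}\label{eq:carre}
f,g\text{ smooth and invariant}\quad\Longrightarrow\quad\nabla f\cdot\nabla g\text{ invariant}.
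\end{equation}

\begin{proposition}\label{p:coord}
There is a real-analytic map $\bh:M\to\R^4$ with invariant components, symmetric in $x$ and $y$, whose Jacobian determinant is not identically zero. If $V=a(x_1^2-x_2^2)+b$, one can take
\[
\bh=(x_1^2+y_1^2,\ x_1^4+y_1^4,\ x_2^2+y_2^2,\ x_2^4+y_2^4).
\]
\end{proposition}

These coordinates let us describe $\cN$ geometrically. A \emph{planar pair} $(\sigma,C)$ consists of an isometry $\sigma$ of $\R^2$ and a connected component $C$ of $D\cap\sigma^{-1}D$ on which $V\circ\sigma=V$. Its \emph{inverse} is $(\sigma^{-1},\sigma C)$. A \emph{fold point} of the pair is a point $x\in\partial C$ with $\sigma x\in D$. Such a point lies on $\partial D$, and $C$ coincides with $D$ near it. We put $T_{\sigma,C}\psi=\one_C\,(\psi\circ\sigma)$.

\begin{definition}\label{d:refl}
A set $\cF$ of planar pairs is a \emph{reflecting family} if it is stable under inversion and has the following property. Let $x$ be a fold point of $(\sigma,C)\in\cF$ that is not a corner. Then $\partial D$ is straight near $x$, and $\cF$ contains a pair $(\sigma r,C')$, where $r$ is the reflection in the tangent line at $x$ and $C'$ coincides with $D$ near $x$.
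\end{definition}

\begin{proposition}\label{p:struct}
There is a reflecting family $\cF$ such that every $S\in\cN$ is a linear combination, with constant coefficients, of the operators
\[
T_{\sigma,C}\otimes T_{\tau,C'}\quad\text{and}\quad (T_{\sigma,C}\otimes T_{\tau,C'})\,\sw,\qquad(\sigma,C),(\tau,C')\in\cF.
\]
The sum has finitely many nonzero terms on each compactly supported function.
\end{proposition}

\begin{proposition}\label{p:rigid}
A reflecting family contains no pair other than $(\Id,D)$ and, if the device is symmetric, $(r_0,D)$.
\end{proposition}

We prove the three propositions in turn, and conclude in Section~\ref{s:end}.

\subsection{Proof of Proposition~\ref{p:coord}}

\subsubsection{Non-quadratic potentials}

Let $\cA$ be the smallest real vector space of functions on $D$ that contains $V$ and is stable under $(f,g)\mapsto\nabla f\cdot\nabla g$. Its elements are analytic. By \eqref{eq:carre}, $f(x)+f(y)$ is invariant for each $f\in\cA$. So it suffices to find $x,y\in D$ such that
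\begin{equation}\label{eq:two}
\cA\ni f\longmapsto(\nabla f(x),\nabla f(y))\in\R^4\quad\text{is onto.}
\end{equation}

\noindent\emph{Step 1: $\dim\cA=\infty$.}
For holomorphic $A$ we have $\bigl|\nabla|A|^2\bigr|^2=4|AA'|^2$. Hence $\cA$ contains $|A_k|^2$, where $A_0=F'$ and $A_{k+1}=A_kA_k'$. If $F$ is a polynomial of degree at least $3$, the degrees of the $A_k$ increase, and we are done.

Suppose that $F$ is not a polynomial. Write $d^kg$ for the $k$-th differential of $g$. The identity
\[
d^{k+1}g(\nabla f,\dots,\nabla f)=\nabla f\cdot\nabla\bigl[d^kg(\nabla f,\dots,\nabla f)\bigr]-\tfrac k2\,d^kg(\nabla|\nabla f|^2,\nabla f,\dots,\nabla f)
\]
and polarization show by induction that $d^kg(\nabla f_1,\dots,\nabla f_k)\in\cA$ whenever $g,f_j\in\cA$. Taking all these functions equal to $V$, we find that $\cA$ contains
\[
F^{(k)}\,\overline{(F')^k}+(F')^k\,\overline{F^{(k)}},\qquad k\ge1 .
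\]
The map $A_1\otimes\overline{A_2}\mapsto A_1\overline{A_2}$ is injective on the algebraic tensor product of the holomorphic and antiholomorphic functions. If $\dim\cA<\infty$, there is therefore a finite-dimensional space that contains $(F')^k$ whenever $F^{(k)}$ and $(F')^k$ are linearly independent.

The powers of $F'$ are linearly independent. So $F^{(k)}=\lambda_k(F')^k$ for all large $k$, with $\lambda_k\neq0$. Differentiating and comparing two consecutive relations gives $F''=c\,(F')^2$. Thus $1/F'$ is affine, which contradicts Lemma~\ref{l:exc}.

\medskip\noindent\emph{Step 2: no nonzero analytic vector field $Y$ on an open subset of $D$ makes $Yf$ constant for all $f\in\cA$.}
Suppose that $Y$ is such a field. Locally there is an analytic function $t$ with $Yt=0$ and $\nabla t\ne0$. The space $\cA_0=\{f\in\cA:Yf=0\}$ has codimension at most one, and its elements are functions $f(t)$. For $f\in\cA_0$ and $g\in\cA$, the functions
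\[
Y|\nabla f|^2=f'(t)^2\,Y|\nabla t|^2,\qquad Y(\nabla f\cdot\nabla g)=f'(t)\,Y(\nabla t\cdot\nabla g)
\]
are constant. By Step 1, the derivatives $f'$ are not all proportional on any interval. Hence $Y|\nabla t|^2=0$ and $Y(\nabla t\cdot\nabla g)=0$.

By the first identity we can normalize $|\nabla t|=1$. In normal coordinates $(s,t)$ along the curve $\{t=0\}$, the metric is $dt^2+(1+k(s)t)^2ds^2$, where $k$ is the curvature. The second identity reads $\partial_s\partial_tg=0$ for all $g\in\cA$. For $g=V$ it gives $V=v_1(s)+v_2(t)$. For $g=|\nabla V|^2$ it shows that
\[
v_1'(s)^2\,k(s)\,(1+k(s)t)^{-3}\quad\text{does not depend on } s.
\]
If $v_1'k\not\equiv0$, then $k$ and $v_1'$ are constant. If $v_1'\equiv0$, then $\Delta V=v_2''+kv_2'/(1+kt)=0$ forces $k$ to be constant.

So there are two possibilities. Either $k\equiv0$, and $V$ separates additively in Cartesian coordinates. Being harmonic, it is then a polynomial of degree at most two. Or $k$ is a nonzero constant and $v_1'$ is constant. Then $V=a\theta+b\log\rho+c$ in polar coordinates. Both are excluded, by assumption and by Lemma~\ref{l:exc}.

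\medskip\noindent\emph{Step 3: conclusion.}
By Step 2 applied to $Y=(\nabla V)^\perp$, there is a disc at each point of which the gradients of elements of $\cA$ span $\R^2$. For $x$ in this disc, the linear forms $f\mapsto\xi\cdot\nabla f(x)$, $\xi\in\R^2$, make up a plane $\Pi_x$ in the dual of $\cA$. By Step 1, these planes span an infinite-dimensional space.

If \eqref{eq:two} always fails, any two of the planes meet nontrivially. Planes that meet pairwise either lie in one three-dimensional space or contain a common line. So there is a form $\ell\ne0$ with $\ell(f)=Y(x)\cdot\nabla f(x)$ for all $f$ and $x$. The field $Y$ is analytic, since locally it is determined by two functions with independent gradients. This contradicts Step 2.

\subsubsection{Quadratic potentials}

Let $V=a(x_1^2-x_2^2)+b$. The functions $W$ and $|\nabla W|^2$ are invariant, hence so are $R=x_1^2+y_1^2$ and $x_2^2+y_2^2$. The operation \eqref{eq:carre} now produces nothing new, and we must use the boundary. We show that $x_1^4+y_1^4$ is invariant; the proof for $x_2^4+y_2^4$ is the same.

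Let $\nabla'$ and $\Delta'$ be the gradient and the Laplacian in $(x_1,y_1)$, and let $Z=x_1\partial_{x_1}+y_1\partial_{y_1}$. Since $[\Delta,R]=4Z+4$ and $[\Delta,Z]=2\Delta'$, the operators $Z$ and $\Delta'$ are invariant. It suffices to consider unitary $S\in\cN$. By \eqref{eq:inv} and density, $S$ commutes with $Z$ on $H^1_0(M)$ and preserves the form
\[
\cE(\Psi,\Phi)=\int_M\nabla'\Psi\cdot\nabla'\overline\Phi
\]
there. So $S$ preserves the closure of $\cE$, whose domain we call $\mathcal Q$.

The orbits of $Z$ meet $M$ in open segments. For $p\in M$, let $R_+(p)$ be the supremum of $R$ on the segment through $p$. The space $N=(Z^*H^1_0(M))^\perp$ consists of the $L^2$ functions that are constant on segments, and $S$ preserves it. An element of $N$ vanishes on $\{R>\lambda\}$ exactly when it vanishes on $\{R_+>\lambda\}$. The products of such elements with bounded Borel functions of $R$ span a dense subspace of $L^2(\{R_+\le\lambda\})$, because a point is determined by its segment and by the value of $R$. So $S$ preserves this space for each $\lambda$. Thus $R_+$ is invariant, and so is $g=(R/R_+)^{1/2}$.

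For fixed $(x_2,y_2)$, the slice of $M$ is a disjoint union of rectangles $I\times I'$. On such a rectangle,
\[
g=\max(x_1/\beta,\ y_1/\beta'),
\]
where $\beta$ is the endpoint of $I$ reached from $x_1$ by moving away from $0$, and $\beta'$ is defined likewise. In particular $0\le g\le 1$, $g$ is locally Lipschitz on the rectangle, and
\[
|\nabla'g|\le\max\bigl(\dist(x_1,\partial I)^{-1},\ \dist(y_1,\partial I')^{-1}\bigr).
\]
The one-dimensional Hardy inequality gives $\int|\nabla'g|^2|\Psi|^2\le4\,\cE(\Psi,\Psi)$ for $\Psi\in\mathcal C_c^\infty(M)$. For such $\Psi$, the function $g\Psi$ belongs to $\mathcal Q$ by mollification. So multiplication by $g$ is bounded on $\mathcal Q$, and
\[
\int_M|\nabla'g|^2|\Psi|^2=\cE(g\Psi,g\Psi)-\Re\cE(g^2\Psi,\Psi),\qquad\Psi\in\mathcal Q .
\]
The right-hand side is preserved by $S$ and $S^*$. Moreover $\mathcal Q$ is a core for the locally bounded function $|\nabla'g|$. Hence $|\nabla'g|$ is invariant.

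So is $m=g^2/|\nabla'g|^2$, which equals $x_1^2$ or $y_1^2$ at almost every point. Finally $x_1^4+y_1^4=m^2+(R-m)^2$ is invariant. \qed

\subsection{Proof of Proposition~\ref{p:struct}}

In this section a \emph{pair} $(\Sigma,O)$ consists of an isometry $\Sigma$ of $\R^4$ and a component $O$ of $M\cap\Sigma^{-1}M$ on which $\bh\circ\Sigma=\bh$ and $W\circ\Sigma=W$. Its inverse $(\Sigma^{-1},\Sigma O)$ is again a pair.

\subsubsection{Elements of $\cN$ are sums of isometries}

\begin{lemma}\label{l:fin}
For each compact $A\subset M$, only finitely many pairs satisfy $\Sigma O\cap A\ne\emptyset$. The same holds with $O$ in place of $\Sigma O$.
\end{lemma}

\begin{proof}
Suppose that $(\Sigma_n,O_n)$ are distinct pairs, with $p_n\in O_n$ and $\Sigma_np_n\in A$. The domain $M$ satisfies a uniform cone condition. So it contains cones with vertices $p_n$, of fixed shape and of diameter less than $\frac12\dist(A,\partial M)$. The $n$-th cone lies in $O_n$.

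After extraction, all the $O_n$ contain a common ball, so the $\Sigma_n$ are distinct. We may also assume that $\Sigma_n\to\Sigma$. Then $\bh\circ\Sigma_n=\bh=\bh\circ\Sigma$ on the ball. Choose a point $p$ of the ball where $d\bh$ is invertible. Then $\bh$ is injective near $\Sigma p$, so $\Sigma_n=\Sigma$ for large $n$, a contradiction. The last assertion follows by inversion.
\end{proof}

\begin{lemma}\label{l:sum}
For each $S\in\cN$ there are constants $c_S(\Sigma,O)$ such that, for compactly supported $\Psi$,
\begin{equation}\label{eq:sum}
S\Psi=\sum_{(\Sigma,O)}c_S(\Sigma,O)\,\one_O\,(\Psi\circ\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $M$ is covered by countably many balls $U_i$ on which $\bh$ is a diffeomorphism. The operator $\one_{U_i}S\one_{U_j}$ commutes with the bounded Borel functions of $\bh$. It therefore has the form
\[
\Psi\mapsto c_{ij}\,(\Psi\circ\Sigma_{ij}),\qquad \Sigma_{ij}=(\bh|_{U_j})^{-1}\circ\bh|_{U_i},
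\]
where $c_{ij}$ is a measurable function on the domain of $\Sigma_{ij}$.

Every invariant function $f$ satisfies $f\circ\Sigma_{ij}=f$ almost everywhere on $\{c_{ij}\ne0\}$. Apply this to $W$ and to the functions $\nabla h_k\cdot\nabla h_l$, where $h_k$ are the components of $\bh$. By analyticity, the identities hold on every component of the domain on which $c_{ij}$ is not almost everywhere zero. There $\Sigma_{ij}$ preserves the coordinates $h_k$ and the metric coefficients, so it is the restriction of an isometry, and $|c_{ij}|\le\|S\|$. Using a partition subordinate to the $U_i$ and Lemma~\ref{l:fin}, we obtain \eqref{eq:sum} with bounded measurable coefficients.

It remains to show that the coefficient $c$ of a pair $(\Sigma,O)$ is constant near each $p\in O$. Take $a$ and $b$ smooth and supported in small balls around $\Sigma p$ and $p$. By Lemma~\ref{l:fin}, the terms that connect these balls come from finitely many isometries $\Sigma_j$ with $\Sigma_jp=\Sigma p$. Their linear parts $\Lambda_j$ are distinct. Let $\Lambda$ be the linear part of $\Sigma$. Choose $\xi$ such that $\Lambda_j^T\xi\ne\eta:=\Lambda^T\xi$ whenever $\Sigma_j\neq\Sigma$.

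Apply \eqref{eq:inv} with $P=\Delta$, $\Psi(q)=a(q)e^{i\lambda\xi\cdot q}$ and $\Phi(q)=b(q)e^{i\lambda\eta\cdot q}$. The terms in $\lambda^2$ cancel, since $|\xi|=|\eta|$. Divide by $\lambda$ and let $\lambda\to\infty$. The Riemann--Lebesgue lemma removes the terms with $\Sigma_j\ne\Sigma$, and leaves
\[
\int c\ \eta\cdot\nabla\bigl((a\circ\Sigma)\,\overline b\bigr)=0 .
\]
This holds for a dense set of vectors $\eta$, so $\nabla c=0$ near $p$.
\end{proof}

The coefficients are unique, since distinct isometries agree only on a null set. Call a pair \emph{active} if $c_S(\Sigma,O)\neq0$ for some $S\in\cN$. The algebra $\cN$ is stable under adjoints and contains $\sw$. So the set of active pairs is stable under inversion and under composition with $\sw$ on either side.

\subsubsection{The effect of the boundary}

A point of $\partial M$ is \emph{regular} if one of its components lies in $D$ and the other is a point of $\partial D$ that is not a corner.

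\begin{lemma}\label{l:refl}
Let $(\Sigma,O)$ be active, and let $p\in\partial O$ be a regular point of $\partial M$ with $\Sigma p\in M$. Then $\partial M$ coincides with a hyperplane near $p$. If $\hat r$ is the reflection in this hyperplane, there is an active pair $(\Sigma\hat r,O')$ such that $O'$ coincides with $M$ near $p$.
\end{lemma}

\begin{proof}
Fix $S$ with $c_S(\Sigma,O)\ne0$. By Lemma~\ref{l:fin}, we can choose a small ball $U'$ around $\Sigma p$ and a smaller neighborhood $U$ of $p$, with $U\cap M$ and $U\cap\partial M$ connected, such that
\[
S\Psi=\sum_jc_j\,\Psi\circ\Sigma_j\quad\text{on }U\cap M,\qquad\text{for all }\Psi\in\mathcal C_c^\infty(U').
\]
Here the sum is finite, $c_j\ne0$, and the $\Sigma_j$ are distinct isometries, one of which is $\Sigma$. They satisfy $\Sigma_jp=\Sigma p$ and $\Sigma_jU\subset U'$, and they belong to active pairs whose components contain $U\cap M$.

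Since $S\Psi\in H^1_0(M)$, this smooth expression vanishes on $U\cap\partial M$ for every $\Psi$. So each $q\in U\cap\partial M$ satisfies $\Sigma_jq=\Sigma q$ for some $\Sigma_j\ne\Sigma$. The connected $\mathcal C^1$ hypersurface $U\cap\partial M$ is thus covered by the fixed sets of the finitely many isometries $\Sigma^{-1}\Sigma_j\neq\Id$. These are proper affine subspaces.

On a dense open subset of the hypersurface, the normal then takes finitely many values. By continuity it is constant, so the hypersurface is flat. One of the $\Sigma^{-1}\Sigma_j\ne\Id$ fixes an open piece of it, and so equals $\hat r$.
\end{proof}

Note that $\hat r$ has the form $r\times\Id$ or $\Id\times r$, with $r$ a planar reflection.

Now let $(\Sigma,O)$ be active, and let $p\in M\cap\partial O$ be such that $\Sigma p$ is a regular point of $\partial M$. Apply Lemma~\ref{l:refl} to the inverse pair. It shows that $O$ fills half of a small ball around $p$, and that an active pair $(\hat r\Sigma,O')$ fills the other half. We call the latter pair \emph{adjacent} to $(\Sigma,O)$.

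\begin{lemma}\label{l:cover}
If a nonempty set of active pairs contains all the pairs adjacent to its members, then the closures of the corresponding components cover $M$.
\end{lemma}

\begin{proof}
Let $A$ be the union of the sets $M\cap\overline O$. It is closed in $M$ by Lemma~\ref{l:fin}. Let $A_0$ be the set of $p\in M$ such that, for one of the pairs, $p\in\partial O$ and $\Sigma p$ is a non-regular point of $\partial M$. This set is closed in $M$ and has Hausdorff dimension at most two. So $M\setminus A_0$ is connected and dense. The set $A\setminus A_0$ is nonempty, and it is open by the discussion above. Hence $A=M$.
\end{proof}

\subsubsection{Active pairs are products}

We show that, up to composition with $\sw$, each active pair is a product $(\sigma\times\tau,C\times C')$ of planar pairs.

Suppose first that $V$ is not quadratic, so that $F'''\not\equiv0$. Choose $p=(x,y)\in O$ such that $F'''$ is nonzero at both components of $p$ and of $\Sigma p$. For $\xi=(\xi_1,\xi_2)\in\C^2$, the quadratic form associated with $d^3W_p(\xi,\cdot,\cdot)$ is
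\[
(\zeta_1,\zeta_2)\mapsto\Re\bigl(F'''(x)\xi_1\zeta_1^2\bigr)+\Re\bigl(F'''(y)\xi_2\zeta_2^2\bigr).
\]
It is degenerate exactly when $\xi_1=0$ or $\xi_2=0$. Since $W\circ\Sigma=W$, the linear part of $\Sigma$ preserves the union of these two planes. So, up to $\sw$, we have $\Sigma=\sigma\times\tau$ and $O=C\times C'$. Moreover $V\circ\sigma=V+c$ on $C$ and $V\circ\tau=V-c$ on $C'$, for some constant $c$.

Adjacent pairs are again products. They have the same constant $c$, because $V$ is continuous on $\overline D$. By Lemma~\ref{l:cover}, $V(x)+c\in V(\overline D)$ for all $x\in D$. As $V$ is bounded, $c=0$.

Suppose next that $V=a(x_1^2-x_2^2)+b$. The identity $\bh\circ\Sigma=\bh$ forces $\Sigma$ to be a signed permutation of the coordinates that preserves $\{x_1,y_1\}$ and $\{x_2,y_2\}$. If $\Sigma$ preserves or exchanges the two planar factors, then it has the required form, since sign changes preserve $V$. Otherwise call $\Sigma$ \emph{mixing}. Each planar component of $\Sigma(x,y)$ then consists of one coordinate of $x$ and one of $y$. Pairs adjacent to mixing pairs are mixing.

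By Lemma~\ref{l:exc}, $\Gamma_s$ is an arc of a nondegenerate hyperbola. Away from its vertex, each planar component of a mixing $\Sigma$ is a submersion on $\Gamma_s\times D$. Since $\partial D$ is a null set, there is $p\in\Gamma_s\times D$ such that $\Sigma p\notin\partial M$ for all mixing $\Sigma$.

If a mixing pair were active, Lemma~\ref{l:cover} would give an active mixing pair whose component meets a small neighborhood of $p$. For this pair, $\Sigma p\in M$ and $p\in\partial O$. By Lemma~\ref{l:refl}, $\Gamma_s$ would contain a straight segment, which is false.

\medskip
Finally, let $\cF$ be the set of factors of active product pairs. It is stable under inversion. Conjugating by $\sw$, we see that each $(\sigma,C)\in\cF$ is the first factor of an active pair $(\sigma\times\tau,C\times C')$. If $x$ is a fold point of $(\sigma,C)$ that is not a corner, apply Lemma~\ref{l:refl} at $(x,y)$ with $y\in C'$. This gives the property in Definition~\ref{d:refl}. Together with \eqref{eq:sum}, it proves Proposition~\ref{p:struct}. \qed

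\subsection{Proof of Proposition~\ref{p:rigid}}

Let $\cF$ be a reflecting family. Fix $(\sigma,C)\in\cF$ and put $D'=\sigma^{-1}D$. For each $x\in\partial C$, either $x$ is a fold point, or $\sigma x$ is a fold point of the inverse pair, or $x\in\partial D\cap\partial D'$. In the last case we call $x$ a \emph{contact point}.

\begin{lemma}\label{l:fold}
No fold point lies in $\overline{\Gamma_s}\cup\overline{\Gamma_d}$. Near a fold point, $V$ extends to a harmonic function that is even with respect to $\partial D$.
\end{lemma}

\begin{proof}
Let $x$ be a fold point that is not a corner. The functions $V\circ\sigma$ and $V\circ\sigma r$ are harmonic on a disc around $x$, and both equal $V$ on half of the disc. So $V\circ\sigma$ is an even extension of $V$. If $x\in\Gamma_s\cup\Gamma_d$, this extension has zero Cauchy data on a segment, and $V\equiv0$. This contradicts (V1). Finally, fold points form an open subset of $\partial D$, and every corner is an endpoint of $\Gamma_s$ or $\Gamma_d$. So no corner is a fold point.
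\end{proof}

\begin{lemma}\label{l:tan}
Let $x$ be a contact point that is a corner of neither $D$ nor $D'$. If $\partial D$ and $\partial D'$ are tangent at $x$, then $D$, $D'$ and $C$ coincide near $x$.
\end{lemma}

\begin{proof}
Take Cartesian coordinates $(s,t)$ centered at $x$. In a small square $(-2\varepsilon,2\varepsilon)^2$, the two boundaries are the graphs of $\mathcal C^1$ functions $f$ and $g$, with slopes at most $1/10$, and $D=\{t>f(s)\}$. Both functions vanish at $0$, together with their derivatives.

Let $I$ be a component of $\{f\ne g\}\cap(-\varepsilon,\varepsilon)$ on which $f-g$ is affine. At the end of $I$ nearer to $0$, the function $f-g$ vanishes and has a nonzero derivative. So this end is not $0$, and the other end is $\pm\varepsilon$. Hence
\begin{equation}\label{eq:aff}
\text{there are at most two such components, and they stay away from }0 .
\end{equation}

Suppose that $D'=\{t<g(s)\}$ in the square. Near $x$, the set $C$ is a union of regions $\{s\in I,\ f<t<g\}$. The two graphs that bound such a region consist of fold points and of preimages of fold points of the inverse pair. So $f$ and $g$ are affine on $I$. By \eqref{eq:aff}, $x\notin\overline C$, a contradiction.

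Thus $D'=\{t>g(s)\}$, and $C=\{t>\max(f,g)\}$ in the square. Let $|s|<\varepsilon$ and $f(s)>g(s)$. Then $w=(s,f(s))$ is a fold point, so $f$ is affine near $s$. Let $(\sigma r,C')\in\cF$ be the pair that Definition~\ref{d:refl} gives at $w$.

The open vertical segment from $w$ to $w'=(s,g(s))$ lies in $D'$. Its image under $r$ is a short, nearly vertical segment going up from $w$. This image lies in $D$, and so does its endpoint $rw'$. The image therefore lies in $D\cap rD'=D\cap(\sigma r)^{-1}D$, and hence in $C'$. It follows that $\sigma w'$ belongs to $\partial(\sigma rC')$ and is mapped by $(\sigma r)^{-1}$ to $rw'\in D$. So $\sigma w'$ is a fold point of the inverse of $(\sigma r,C')$, and $g$ is affine near $s$.

The case $f(s)<g(s)$ is handled in the same way with the inverse of $(\sigma,C)$. So $f-g$ is affine on every component of $\{f\neq g\}\cap(-\varepsilon,\varepsilon)$. By \eqref{eq:aff}, $f=g$ near $0$.
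\end{proof}

\noindent\emph{Step 1: $\sigma$ maps an arc of the gate into the gate.}
Changing the sign of $V$ if necessary, assume that $V$ is positive somewhere in $C$. Let $x$ maximize $V$ on $\overline C$. Then $V(x)=V(\sigma x)>0$. So neither $x$ nor $\sigma x$ lies in $\overline{\Gamma_s}\cup\overline{\Gamma_d}$, and neither is a corner. The strong maximum principle, applied to $V$ and to the extensions in Lemma~\ref{l:fold}, shows that $x$ is a contact point.

Suppose that the two boundaries cross transversally at $x$. Near $x$, the set $C$ is then a sector. Its sides consist of fold points and of preimages of fold points of the inverse pair, so they are straight and $V$ satisfies the Neumann condition on them. The mean $m(\rho)$ of $V$ over the arc of radius $\rho$ satisfies $(\rho m')'=0$ and tends to $V(x)$ as $\rho\to0$. So $m\equiv V(x)$. As $x$ is a maximum point, $V$ is constant in the sector, which is impossible.

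By Lemma~\ref{l:tan}, the sets $D$, $D'$ and $C$ coincide near $x$. Thus $x$ and $\sigma x$ are local maximum points of $V$ on $\overline D$. By (V2), both lie on $\Gamma_g$.

\medskip\noindent\emph{Step 2: $\sigma$ maps the gate onto itself.}
Let $J$ be the set of points of $\Gamma_g\cap\sigma^{-1}\Gamma_g$ near which $D$, $D'$ and $C$ coincide. It is open in $\Gamma_g$, and it is nonempty by Step 1. Let $x$ be an endpoint of a component $J_0$ of $J$. Near $x$, the domains $D$ and $D'$ are curvilinear sectors that share the side $J_0$ and lie on the same side of it. Let $\theta,\theta'\in(0,\pi]$ be their angles.

If $\theta<\theta'$, then $x$ is a corner of $D$. The other side of $D$ at $x$ is the source or the drain. Near $x$ it lies in $D'$ and consists of fold points, which contradicts Lemma~\ref{l:fold}. The case $\theta'<\theta$ is excluded in the same way by the inverse pair. If $\theta=\theta'=\pi$, then Lemma~\ref{l:tan} gives $x\in J$, again a contradiction.

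So $x$ and $\sigma x$ are both corners. This holds at both ends of $J_0$. Hence $J_0=\Gamma_g$ and $\sigma\Gamma_g=\Gamma_g$, and $\sigma$ maps inner normals of the gate to inner normals.

If $\sigma$ fixes the ends of the gate, it preserves arc length along $\Gamma_g$. It then fixes $\Gamma_g$ and its normals, so $\sigma=\Id$. If $\sigma$ exchanges the ends, it reverses the orientation of the plane, so $\sigma=r_0$.

\medskip\noindent\emph{Step 3: there are no fold points.}
By Step 2, only $\Id$ and $r_0$ occur in $\cF$. If $\sigma=\Id$, then $C=D$. Let $\sigma=r_0$, and suppose that $x$ is a fold point. Then $r_0r\in\{\Id,r_0\}$, so $r=r_0$ and $r_0x=x\notin D$. This contradicts the definition of a fold point. The inverse pair has no fold points either, for the same reason.

Thus $\partial C\subset\partial D\cap\partial D'$, and $D=C=D'$ by connectedness. This means that $r_0(D)=D$ and $V\circ r_0=V$. \qed

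\subsection{Proof of Theorem~\ref{th:main} and Corollary~\ref{cor}}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that the device is not symmetric. By Propositions~\ref{p:struct} and~\ref{p:rigid}, $\cN$ is spanned by $1$ and $\sw$. Theorem~\ref{th:abs} with $m=1$ gives (i), with controls in $\{0,\delta\}$.

Suppose that it is symmetric. Then $T_{r_0,D}=P_+-P_-$, where $P_\pm$ are the projections onto $\cH_\pm$. The same propositions show that $\cN$ is spanned by the operators $P_a\otimes P_b$ and $(P_a\otimes P_b)\sw$, with $a,b\in\{+,-\}$. By Theorem~\ref{th:abs}, controls in $\{0,\delta\}$ give a dense subset of $\U(\cH_+)\times\U(\cH_-)$. Every propagator of \eqref{eq:S} preserves parity, so (ii) follows.

If $\chi\equiv0$, the control has no effect, and the system is not approximately controllable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (a) and (b) follow at once from the theorem, and (b) gives the density in (c). The conditions $\chi\equiv0$ and ``the device is symmetric'' pass to uniform limits of $(Q,\chi\circ Q)$. This gives the openness.
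\end{proof}

\section{Generalizations}\label{s:gen}

\subsection{Partial gates}

As in \cite[Section 3.1]{MPS}, let the electrode cover only a closed subarc $\Gamma$ of the upper side $\Gamma_g$. Impose $V=\chi\in\mathcal C^1(\Gamma)$ on $\Gamma$, and the Neumann condition on $\Gamma_g\setminus\Gamma$. The reflection $r_0$ still exchanges the two upper corners. Call the device symmetric if $r_0(D)=D$ and $V\circ r_0=V$.

\begin{theorem}
Theorem~\ref{th:main} holds for partial gates. For every $Q$ and every $\Gamma$, the profiles for which approximate controllability fails form a proper closed linear subspace of $\mathcal C^1(\Gamma)$.
\end{theorem}

\begin{proof}
Properties (V1) and (V2) hold for the same reasons as before, and Section~\ref{s:proof} uses nothing else about $V$. This gives the first assertion. The map $\chi\mapsto V$ is linear and continuous, so the exceptional profiles form a closed subspace.

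This subspace is $\{0\}$ if $r_0(D)\ne D$. Otherwise, choose an arc $J\subset\Gamma$ disjoint from $r_0J$, and a nonzero $\chi\ge0$ supported in $J$. The maximum principle in (V2) also applies on $\Gamma_g\setminus\Gamma$. So $V$ attains its maximum only on $J$, and the device is not symmetric.
\end{proof}

\subsection{Self-consistent potential}

In \cite[Section 3.2]{MPS}, controllability of \eqref{eq:S} is transferred by a perturbation argument to the Schr\"odinger--Poisson system. The coupling constant must lie below a threshold that depends on the initial state, the target and the tolerance. Genericity enters that argument only through the controllability of the linear system. Under the other hypotheses made there, it can therefore be replaced by the explicit condition of Theorem~\ref{th:main}.

We have no result for a fixed positive coupling constant. Theorem~\ref{th:abs} relies on linearity and recurrence, and for the same reason it gives no bound on the control time.

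\begin{thebibliography}{99}\small

\bibitem{AA} K. Ammari, Z. Ammari, Bilinear control of discrete spectrum Schr\"odinger operators, arXiv:1004.5594.

\bibitem{AK} W. Arendt, J. B. Kennedy, Disjointness-preserving operators and isospectral Laplacians, arXiv:2002.09207.

\bibitem{BMS} J. M. Ball, J. E. Marsden, M. Slemrod, Controllability for distributed bilinear systems, \emph{SIAM J. Control Optim.} 20 (1982), 575--597.

\bibitem{BP} K. Beauchard, E. Pozzoli, Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms, arXiv:2410.02383.

\bibitem{BCCS} U. Boscain, M. Caponigro, T. Chambrion, M. Sigalotti, A weak spectral condition for the controllability of the bilinear Schr\"odinger equation with application to the control of a rotating planar molecule, \emph{Comm. Math. Phys.} 311 (2012), 423--455.

\bibitem{BCS} U. Boscain, M. Caponigro, M. Sigalotti, Multi-input Schr\"odinger equation: controllability, tracking, and application to the quantum angular momentum, \emph{J. Differential Equations} 256 (2014), 3524--3551.

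\bibitem{BCDS} P. Buser, J. Conway, P. Doyle, K.-D. Semmler, Some planar isospectral domains, \emph{Internat. Math. Res. Notices} (1994), 391--400.

\bibitem{CMSB} T. Chambrion, P. Mason, M. Sigalotti, U. Boscain, Controllability of the discrete-spectrum Schr\"odinger equation driven by an external field, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 329--349.

\bibitem{DN} A. Duca, V. Nersesyan, Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation, arXiv:2101.12103.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Groger} K. Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, \emph{Math. Ann.} 283 (1989), 679--687.

\bibitem{Keyl} M. Keyl, Quantum control in infinite dimensions and Banach-Lie algebras: pure point spectrum, arXiv:1812.09211.

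\bibitem{MS} P. Mason, M. Sigalotti, Generic controllability properties for the bilinear Schr\"odinger equation, \emph{Comm. Partial Differential Equations} 35 (2010), 685--706.

\bibitem{MPS} F. M\'ehats, Y. Privat, M. Sigalotti, On the controllability of quantum transport in an electronic nanostructure, \emph{SIAM J. Appl. Math.} 74 (2014), 1870--1894; arXiv:1310.0195.

\bibitem{Neeb} K.-H. Neeb, Integrable roots in split graded Lie algebras, \emph{J. Algebra} 225 (2000), 534--580.

\bibitem{Ner} V. Nersesyan, Global approximate controllability for Schr\"odinger equation in higher Sobolev norms and applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 901--915.

\bibitem{Parada} H. Parada, Small-time approximate controllability of bilinear Schr\"odinger equations on compact normal homogeneous spaces, arXiv:2610.29940.

\bibitem{Poz} E. Pozzoli, Approximate controllability in small times of bilinear Schr\"odinger equations with magnetic drift, arXiv:2605.23665.

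\bibitem{PS} Y. Privat, M. Sigalotti, The squares of the Laplacian--Dirichlet eigenfunctions are generically linearly independent, \emph{ESAIM Control Optim. Calc. Var.} 16 (2010), 794--805.

\bibitem{Stumme} N. Stumme, The structure of locally finite split Lie algebras, \emph{J. Algebra} 220 (1999), 664--693.

\bibitem{ZS} R. Zeier, T. Schulte-Herbr\"uggen, Symmetry principles in quantum systems theory, \emph{J. Math. Phys.} 52 (2011), 113510.

\bibitem{ZZ} R. Zeier, Z. Zimbor\'as, On squares of representations of compact Lie algebras, \emph{J. Math. Phys.} 56 (2015), 081702.

\end{thebibliography}

\end{document}
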